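# A short proof of the John–Nirenberg theorem for matrix-weighted little BMO

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kakaroumpas and Soler i Gibert proved that the $L^1$ and $L^p$ definitions of two-matrix-weighted little BMO are equivalent. Their proof reduces the statement to a one-parameter theorem of Isralowitz, Pott and Treil. We prove both results at once by iterating the classical Calderón–Zygmund decomposition. Each of the two inequalities needs the $A_p$ condition for only one weight, and the proof gives the optimal power of that weight's characteristic. We also give short derivations of the accompanying slice characterization and commutator estimates.

## 1. Introduction

### 1.1. The theorem

Fix $1<p<\infty$ and put $N=n+m$. A *rectangle* is a product $P\times Q$ of axis-parallel cubes $P\subset\mathbb R^n$ and $Q\subset\mathbb R^m$. We write $\langle F\rangle_R$ for the average of $F$ over $R$, and $|\cdot|$ for the Euclidean or operator norm. For a scalar weight $u$, put $u(E)=\int_Eu$. The constants in $\lesssim$ and $\approx$ depend only on $n,m,d,p$.

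A *matrix weight* $W$ is a locally integrable function on $\mathbb R^N$ whose values are, almost everywhere, positive definite complex $d\times d$ matrices. For vector- or matrix-valued $F$, set
$$
\|F\|_{L^p(W)}=\Big(\int|W^{1/p}F|^p\Big)^{1/p},\qquad
\|F\|_{W,R}=\big\langle|W^{1/p}F|^p\big\rangle_R^{1/p}.
$$
The biparameter class $A_p$ consists of the weights with
$$
[W]:=\sup_R\frac1{|R|}\int_R\Big(\frac1{|R|}\int_R|W(x)^{1/p}W(y)^{-1/p}|^{p'}dy\Big)^{p/p'}dx<\infty .
$$
A *reducing operator* of $W$ on $R$ is a positive definite matrix $\mathcal W_R$ such that
$$
\|e\|_{W,R}\le|\mathcal W_Re|\le\sqrt d\,\|e\|_{W,R}\qquad(e\in\mathbb C^d).\tag{1}
$$
It exists for every matrix weight, by John's ellipsoid theorem [G, Proposition 1.2].

For matrix weights $U,V$ and a locally integrable $d\times d$ matrix function $B$, define
$$
\|B\|_{\mathrm{bmo}(U,V,p)}=\sup_R\big\|(B-\langle B\rangle_R)\,\mathcal U_R^{-1}\big\|_{V,R},
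$$
$$
\|B\|_{\widetilde{\mathrm{bmo}}(U,V,p)}=\sup_R\big\langle|\mathcal V_R(B-\langle B\rangle_R)\,\mathcal U_R^{-1}|\big\rangle_R .
$$
We usually omit $(U,V,p)$. The main theorem of Kakaroumpas and Soler i Gibert [KS, Theorem 1.1] says that these quantities are comparable when $U,V\in A_p$, with constants depending on $n,m,d,p,[U],[V]$. We prove it in the following stronger form.

**Theorem 1.** *Let $U,V$ be matrix weights and let $B$ be locally integrable.*

*(a) If $U\in A_p$, then $\|B\|_{\mathrm{bmo}}\lesssim[U]\,\|B\|_{\widetilde{\mathrm{bmo}}}$.*

*(b) If $V\in A_p$, then $\|B\|_{\widetilde{\mathrm{bmo}}}\lesssim[V]^{1/p}\|B\|_{\mathrm{bmo}}$.*

Part (b) is a known application of Hölder's inequality [IPT, KS]. The content of the theorem is part (a).

### 1.2. Previous proofs

For scalar weights, the equivalence is due to Holmes, Lacey and Wick [HLW] in one parameter and to Holmes, Petermichl and Wick [HPW] in two.

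The one-parameter matrix theorem is due to Isralowitz, Pott and Treil [IPT, Corollary 4.7]. They combine an extrapolation of reverse Hölder inequalities with the methods of [I, IKP]. Those methods use matrix-weighted Littlewood–Paley (Triebel–Lizorkin) estimates and stopping times that compare reducing operators on different cubes. Recent work still follows this route. Li, Liang, Shen and Wick [LLSW] invoke the corollary of [IPT], and the related equivalences in [IRS] use matrix-weighted Littlewood–Paley theory.

The only biparameter proof I know is that of [KS]. It uses the one-parameter theorem together with:

- measurable choice and iteration of reducing operators;
- the $A_p$ property of the slices of a weight;
- a limiting argument for reducing operators on rectangles that collapse to a slice;
- the one-third trick, to pass from dyadic rectangles to all rectangles.

### 1.3. What is new

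Section 2 proves Theorem 1 without any of these tools, and in particular without the one-parameter theorem. Beyond definition (1), it uses only the inequalities of Hölder and Minkowski and the scalar, unweighted Calderón–Zygmund lemma. It rests on three observations.

1. Bisecting all sides of a rectangle simultaneously gives an ordinary dyadic tree of rectangles. So the second parameter needs no separate treatment.
2. Applying $B$ to one fixed vector $e$ replaces $U$ by the scalar weight $|U^{1/p}e|^p$.
3. If the decomposition on each stopping rectangle $S$ uses that rectangle's own norm $|\mathcal V_S\,\cdot\,|$, then $V$ cancels from the estimate of the good part.

As a result, reducing operators of different rectangles are never compared. Section 3 shows that the resulting powers of $[U]$ and $[V]$ are optimal.

Iterating the Calderón–Zygmund decomposition is the method of John and Nirenberg [JN]. Combining it with geometric decay of a weighted functional follows the scalar self-improvement arguments of Pérez and Rela [PR] and of Lerner, Lorist and Ombrosi [LLO]. The weights $|U^{1/p}e|^p$ are also a standard device [G]. The contribution here is that, arranged as above, these elementary tools prove the full two-matrix theorem.

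Section 4 recovers the slice characterization and both commutator theorems of [KS]. Only the upper commutator bound needs a substantial outside result, namely the matrix-weighted boundedness of Journé operators, which [KS] also quotes. Sections 3 and 4 are not used in the proof of Theorem 1.

## 2. Proof of Theorem 1

We need two standard facts. First, let $e_1,\dots,e_d$ be the standard basis of $\mathbb C^d$. Since $|A|\le\sum_i|Ae_i|\le d|A|$, applying (1) to columns gives
$$
\|A\|_{W,R}\approx|\mathcal W_RA|\qquad\text{for every constant matrix }A.\tag{2}
$$

Second, write $W(x)^{1/p}h(y)=W(x)^{1/p}W(y)^{-1/p}\cdot W(y)^{1/p}h(y)$ and average in $y$. Hölder's inequality and the definition of $[W]$ give
$$
\|\langle h\rangle_R\|_{W,R}\le[W]^{1/p}\|h\|_{W,R}.\tag{3}
$$
Take $W=U$ and $h=\mathbf 1_Ee$ with $E\subset R$. For the scalar weight $u=|U^{1/p}e|^p$, this reads
$$
(|E|/|R|)^p\,u(R)\le[U]\,u(E).\tag{4}
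$$
The case $E=R$ shows that every $A_p$ characteristic is at least $1$.

### Proof of (a)

Assume $M=\|B\|_{\widetilde{\mathrm{bmo}}}<\infty$. Fix $e\in\mathbb C^d$, and put $f=Be$ and $u=|U^{1/p}e|^p$. For a rectangle $S$, let
$$
\varphi_S=|\mathcal V_S(f-\langle f\rangle_S)|,\qquad\omega_S=\langle\varphi_S\rangle_S .
$$
Writing $e=\mathcal U_S^{-1}\mathcal U_Se$ and using (1), we get
$$
\omega_S\le M|\mathcal U_Se|\le\sqrt d\,M\langle u\rangle_S^{1/p}.\tag{5}
$$

**One decomposition.** Bisect all $N$ sides of $S$ simultaneously, and repeat. Among the rectangles obtained, let $\operatorname{ch}(S)$ consist of the maximal $J$ with $\langle\varphi_S\rangle_J>2\omega_S$. They are disjoint. Let $E_S$ be the part of $S$ outside their union. After rescaling $S$ to a cube, this is the usual Calderón–Zygmund selection, so
$$
|E_S|\ge\tfrac12|S|,\qquad
\langle\varphi_S\rangle_J\le2^{N+1}\omega_S\ \ (J\in\operatorname{ch}(S)),\qquad
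\varphi_S\le2\omega_S\ \text{ a.e. on }E_S .
$$
Define the good part $g_S$ by
$$
(f-\langle f\rangle_S)\mathbf 1_S=g_S+\sum_{J\in\operatorname{ch}(S)}(f-\langle f\rangle_J)\mathbf 1_J.\tag{6}
$$
Thus $g_S$ equals $f-\langle f\rangle_S$ on $E_S$, equals $\langle f\rangle_J-\langle f\rangle_S$ on each $J$, and vanishes outside $S$. Hence $|\mathcal V_Sg_S|\le2^{N+1}\omega_S$ a.e. By (2) with $A=\mathcal V_S^{-1}$, and then by (5),
$$
\|g_S\|_{L^p(V)}^p\le(2^{N+1}\omega_S)^p\int_S|V^{1/p}\mathcal V_S^{-1}|^p\lesssim\omega_S^p|S|\lesssim M^pu(S).\tag{7}
$$
Moreover, (4) applied to $E_S\subset S$ gives
$$
\sum_{J\in\operatorname{ch}(S)}u(J)=u(S)-u(E_S)\le\theta\,u(S),\qquad\theta:=1-\frac1{2^p[U]}.\tag{8}
$$

**Iteration.** Fix a rectangle $R$ and put
$$
\mathcal S_0=\{R\},\qquad\mathcal S_{k+1}=\bigcup_{S\in\mathcal S_k}\operatorname{ch}(S),\qquad G_k=\sum_{S\in\mathcal S_k}g_S .
$$
By (6), we have $(f-\langle f\rangle_R)\mathbf 1_R=G_0+\dots+G_{k-1}$ outside $\bigcup_{S\in\mathcal S_k}S$. These unions decrease and have measure at most $2^{-k}|R|$. Therefore $(f-\langle f\rangle_R)\mathbf 1_R=\sum_kG_k$ a.e.

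The rectangles in $\mathcal S_k$ are disjoint, so (7) and (8) give
$$
\|G_k\|_{L^p(V)}^p\lesssim M^p\sum_{S\in\mathcal S_k}u(S)\le M^p\theta^ku(R).
$$
Also $\sum_k\theta^{k/p}\le p/(1-\theta)=p2^p[U]$. Minkowski's inequality and (1) now yield
$$
\|(B-\langle B\rangle_R)e\|_{V,R}\lesssim[U]M\langle u\rangle_R^{1/p}\le[U]M\,|\mathcal U_Re| .
$$
This holds for every $R$ and every $e$. Take $e=\mathcal U_R^{-1}e_i$ and sum over $i$. ∎

### Proof of (b)

Let $W\in A_p$. The dual weight $W'=W^{-p'/p}$ is locally integrable, because the inner integral in $[W]$ is finite for a.e. $x$. Let $\mathcal W'_R$ be its reducing operator for the exponent $p'$.

Taking adjoints in (2) for $W'$ gives $\langle|AW^{-1/p}|^{p'}\rangle_R^{1/p'}\approx|A\mathcal W_R'|$. Use this with $A=W(x)^{1/p}$, then use (2), and then use it again with $A=\mathcal W_R$. We obtain
$$
[W]^{1/p}\approx\sup_R\|\mathcal W'_R\|_{W,R}\approx\sup_R|\mathcal W_R\mathcal W_R'|\approx\sup_R\big\langle|\mathcal W_RW^{-1/p}|^{p'}\big\rangle_R^{1/p'}.\tag{9}
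$$
For $F=(B-\langle B\rangle_R)\mathcal U_R^{-1}$, Hölder's inequality and (9) give
$$
\langle|\mathcal V_RF|\rangle_R\le\big\langle|\mathcal V_RV^{-1/p}|^{p'}\big\rangle_R^{1/p'}\|F\|_{V,R}\lesssim[V]^{1/p}\|B\|_{\mathrm{bmo}}.\qquad∎
$$

**Remark.** The only property of the family of rectangles that we used is that it is closed under simultaneous bisection. Theorem 1 therefore holds, with the same proof, for cubes, for products of any number of cubes, and for the rectangles of a fixed product dyadic grid. The case of cubes is the corresponding equivalence of [IPT].

## 3. The powers are optimal

**Proposition 2.** *Theorem 1 becomes false if the power of $[U]$ in (a), or of $[V]$ in (b), is lowered.*

*Proof.* Take $d=1$ and functions of the first real coordinate $t$ alone. All suprema then reduce to suprema over intervals $I$.

For (a), let $U=V=|t|^{\varepsilon-1}$ with $0<\varepsilon<1$, and let $B=\log|t|$. Then $[U]\le\sup_I\langle U\rangle_I/\inf_IU\le4/\varepsilon$. The reducing operators cancel in $\|B\|_{\widetilde{\mathrm{bmo}}}$, which is thus the ordinary BMO norm of $\log|t|$. On $I=[0,1)$ we have $\langle B\rangle_I=-1$, and Jensen's inequality gives
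$$
\|B\|_{\mathrm{bmo}}\ge\Big|\varepsilon\int_0^1(\log t+1)\,t^{\varepsilon-1}dt\Big|=\frac1\varepsilon-1 .
$$
Let $\varepsilon\to0$.

For (b), let $\Lambda$ be a positive integer. Take $U=1$, and take $V=1$ for $t<0$ and $V=\Lambda$ for $t\ge0$, so that $[V]\le\Lambda$. Let $B=\sin(2\pi\Lambda t)\mathbf 1_{[-2,-1]}$.

An interval $I$ that meets $[0,\infty)$ either misses $[-2,-1]$ or has length at least $1$. In both cases $|\langle B\rangle_I|\le1/\Lambda$. It follows that $V^{1/p}|B-\langle B\rangle_I|\le2$ on every interval $I$, so $\|B\|_{\mathrm{bmo}}\le2$. But $I=[-2,2)$ gives $\|B\|_{\widetilde{\mathrm{bmo}}}\ge(\Lambda/2)^{1/p}/(2\pi)$. Let $\Lambda\to\infty$. ∎

## 4. Slices and commutators

Let $\beta\in[0,\infty]$ be the least constant such that
$$
\|(B-\langle B\rangle_R)e\|_{V,R}\le\beta\,\|e\|_{U,R}\qquad\text{for all }R\text{ and }e\ne0.\tag{10}
$$
By (1) and summation over columns, $\beta\approx\|B\|_{\mathrm{bmo}}$. Since (10) contains no reducing operators, it passes easily to slices.

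### 4.1. The slice characterization

Let $b_1$ be the essential supremum over $x_2$ of the one-parameter norm $\|B(\cdot,x_2)\|_{\mathrm{BMO}(U(\cdot,x_2),V(\cdot,x_2),p)}$. This norm is defined like $\|\cdot\|_{\mathrm{bmo}}$, using cubes in $\mathbb R^n$. Define $b_2$ symmetrically.

**Proposition 3** (cf. [KS, Section 3]). *If $V\in A_p$ and $U$ is any matrix weight, then*
$$
[V]^{-1/p}\|B\|_{\mathrm{bmo}}\lesssim\max(b_1,b_2)\lesssim[V]^{1/p}\|B\|_{\mathrm{bmo}}.
$$

*Proof.* Let $\beta_i\approx b_i$ be the essential suprema of the constants (10) for the slices. On $R=P\times Q$, let $E_P$ and $E_Q$ denote averaging in the first and second variable.

Apply (3) on each $P\times Q'$, where $Q'$ runs over the $k$th dyadic generation of $Q$. Sum the $p$th powers and let $k\to\infty$. Lebesgue's differentiation theorem and Fatou's lemma give
$$
\|E_Ph\|_{V,R}\le[V]^{1/p}\|h\|_{V,R}.\tag{11}
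$$
For $f=Be$ we have, on $R$,
$$
f-\langle f\rangle_R=(f-E_Pf)+E_P(f-E_Qf),\qquad
f-E_Pf=(1-E_P)(f-\langle f\rangle_R).
$$
By (11) and Fubini's theorem, the first identity gives $\beta\le\beta_1+[V]^{1/p}\beta_2$.

Conversely, suppose $\beta<\infty$. The second identity gives
$$
\int_Q\int_P|V^{1/p}(f-E_Pf)|^p\le2^p[V]\beta^p\int_Q\int_P|U^{1/p}e|^p
$$
for every $Q$. By differentiation, the inner integrals satisfy the same inequality for a.e. $x_2$.

Choose one exceptional null set for all $P$ and $e$ with rational coordinates. Include in it those $x_2$ for which the slices are not locally integrable. For the remaining $x_2$, the inequality extends to all $P$ and $e$, by Fatou's lemma on the left and continuity on the right. Thus $\beta_1\le2[V]^{1/p}\beta$, and the same holds for $\beta_2$ by symmetry. ∎

### 4.2. The lower commutator bound

Write $[T,B]f=T(Bf)-B\,Tf$, where $T$ acts componentwise. Let $R^1_j$ and $R^2_k$ be the Riesz transforms in the two variables.

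The next result implies [KS, Theorem 1.2], and it needs only one pair $(j,k)$ in place of the maximum over all pairs. The proof is Janson's method [J] of expanding the reciprocal of the kernel. See [LLSW] for one-parameter matrix results of this kind.

**Proposition 4.** *Let $U,V\in A_p$ and $T=R^1_jR^2_k$. Then*
$$
\|B\|_{\mathrm{bmo}}\lesssim[U]^{1/p}[V]^{1/p}\,\|[T,B]\|_{L^p(U)\to L^p(V)}.
$$

*Proof.* Call the commutator norm $L$ and assume it is finite. The convolution kernel of $T$ is
$$
K(z)=c\,z_{1,j}\,z_{2,k}\,|z_1|^{-n-1}|z_2|^{-m-1}.
$$
Let $z^0$ have coordinates $z^0_{1,j}=z^0_{2,k}=2$ and all others zero. Near $\Gamma=z^0+[-1,1]^N$, the function $K$ is smooth and does not vanish. So $1/K$ agrees on $\Gamma$ with a $C_c^\infty$ function, and Fourier inversion gives $a\in L^1(\mathbb R^N)$ with
$$
1/K(z)=\int a(\xi)\exp(i\xi\cdot z)\,d\xi\qquad(z\in\Gamma).
$$

Let $R=P\times Q$, where $P$ and $Q$ have side lengths $s$ and $t$. Put $\delta z=(z_1/s,z_2/t)$ and $\widetilde R=R-\delta^{-1}z^0$. For $x\in R$ and $y\in\widetilde R$ we have $\delta(x-y)\in\Gamma$. Since $K(\delta z)=|R|K(z)$,
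$$
|R|^{-1}=K(x-y)\int a(\xi)\exp\big(i\xi\cdot\delta(x-y)\big)\,d\xi .
$$
Multiply by $(B(y)-B(x))e$ and integrate over $y\in\widetilde R$. The two rectangles are separated in both variables, so the commutator acts between them by its kernel $K(x-y)(B(y)-B(x))$. With $f_\xi(y)=\exp(-i\xi\cdot\delta y)\mathbf 1_{\widetilde R}(y)e$, we obtain
$$
h(x):=(\langle B\rangle_{\widetilde R}-B(x))e=\int a(\xi)\exp(i\xi\cdot\delta x)\,[T,B]f_\xi(x)\,d\xi\qquad(x\in R).
$$
Hence $\|h\|_{V,R}\le\|a\|_1L\|e\|_{U,\widetilde R}$. Both $R$ and $\widetilde R$ lie in $5R$, so (4) gives $\|e\|_{U,\widetilde R}\lesssim[U]^{1/p}\|e\|_{U,R}$.

Finally, $(B-\langle B\rangle_R)e=\langle h\rangle_R-h$. By (3), it follows that $\beta\lesssim[U]^{1/p}[V]^{1/p}L$. ∎

### 4.3. The upper commutator bound

A Journé operator is a biparameter Calderón–Zygmund operator in the sense of [DKPS]. As in [KS], we use the following published result, which we do not reprove.

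**Weighted bound** ([V, Theorem 3.19], based on the case $p=2$ in [DKPS]). *Let $T$ be a Journé operator, let $1<p<\infty$, and let $W$ be a biparameter matrix $A_p$ weight of any size. Then $T$ is bounded on $L^p(W)$. The bound depends only on $T,n,m,p$, the size of $W$, and an upper bound for $[W]$.*

The statement in [V] is for real weights. The complex case follows by identifying $\mathbb C^d$ with $\mathbb R^{2d}$ and splitting $T$ into real and imaginary parts.

**Proposition 5** ([KS, Theorem 1.3]). *If $T$ is a Journé operator and $U,V\in A_p$, then*
$$
\|[T,B]\|_{L^p(U)\to L^p(V)}\le C\|B\|_{\mathrm{bmo}},
$$
*where $C$ depends only on $T,n,m,d,p,[U],[V]$.*

*Proof.* We combine Theorem 1 with the block-matrix argument of [IPT, Section 2]. By homogeneity, assume $\|B\|_{\mathrm{bmo}}\le1$. Given $R$, write $D=B-\langle B\rangle_R$.

*The dual estimate.* For vectors $v,w$, Hölder's inequality gives
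$$
|w^*v|\le\big\langle|V^{1/p}v|\,|V^{-1/p}w|\big\rangle_R\le|\mathcal V_Rv|\,|\mathcal V'_Rw| .
$$
This means that $|(\mathcal V_R')^{-1}\mathcal V_R^{-1}|\le1$. Therefore
$$
|\mathcal U'_RD^*(\mathcal V'_R)^{-1}|=|(\mathcal V'_R)^{-1}D\,\mathcal U'_R|\le|\mathcal V_RD\,\mathcal U_R^{-1}|\,|\mathcal U_R\mathcal U_R'| .
$$
By (9) and Theorem 1(b), we get $\|B^*\|_{\widetilde{\mathrm{bmo}}(V',U',p')}\le C$.

Since $|\mathcal V_R'\mathcal V_R|=|\mathcal V_R\mathcal V_R'|$, the computation in (9) also shows that $V'\in A_{p'}$, with characteristic $\approx[V]^{p'/p}$. Apply Theorem 1(a) to $B^*$ and $(V',U',p')$, and take adjoints. This gives
$$
\big\langle|(\mathcal V_R')^{-1}D\,U^{-1/p}|^{p'}\big\rangle_R\le C.\tag{12}
$$

*The block weight.* Define
$$
\Phi=\begin{pmatrix}V^{1/p}&-V^{1/p}B\\0&U^{1/p}\end{pmatrix},\qquad W=(\Phi^*\Phi)^{p/2}.
$$
Finiteness of $\|B\|_{\mathrm{bmo}}$ implies $V^{1/p}B\in L^p_{\rm loc}$, so $W$ is a matrix weight. By polar decomposition, $\Phi$ is a unitary matrix times $W^{1/p}$. Hence $W(x)^{1/p}W(y)^{-1/p}$ has the same norm as
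$$
\Phi(x)\Phi(y)^{-1}=\begin{pmatrix}V(x)^{1/p}V(y)^{-1/p}&V(x)^{1/p}(D(y)-D(x))U(y)^{-1/p}\\0&U(x)^{1/p}U(y)^{-1/p}\end{pmatrix}.
$$
The contributions of the diagonal blocks to $[W]$ are controlled by $[V]$ and $[U]$. The upper right block has norm at most
$$
|V(x)^{1/p}D(x)\mathcal U_R^{-1}|\,|\mathcal U_RU(y)^{-1/p}|
+|V(x)^{1/p}\mathcal V_R'|\,|(\mathcal V_R')^{-1}D(y)U(y)^{-1/p}| .
$$
By our normalization, (9) and (12), each factor in $x$ has $L^p$ average at most $C$ on $R$. Likewise, each factor in $y$ has $L^{p'}$ average at most $C$. Thus $[W]\le C$.

*Conclusion.* Let $f$ be bounded with compact support, and put $F=(Bf,f)$. Then
$$
\Phi F=(0,\,U^{1/p}f),\qquad\Phi\,TF=\big(V^{1/p}[T,B]f,\ U^{1/p}Tf\big).
$$
The weighted bound gives
$$
\|[T,B]f\|_{L^p(V)}\le\|TF\|_{L^p(W)}\le C\|F\|_{L^p(W)}=C\|f\|_{L^p(U)} .
$$
Such $f$ are dense in $L^p(U)$, which completes the proof. ∎
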